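# Factorization of weak Néron models and a motivic form of Serre's classification theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeser and Sebag attached a motivic Serre invariant to every smooth quasi-compact rigid variety. We refine it to a complete invariant: it classifies these varieties up to isomorphism near their unramified points. The main tool is a strong factorization theorem for weak Néron models over an arbitrary complete discrete valuation ring. That theorem also shows that, in mixed characteristic, the Serre invariant and the integral of a gauge form exist without identifying universally homeomorphic varieties. Finally, we give a negative answer to a question of Yasuda on lifting the Serre invariant modulo higher powers of $\mathbb L-1$.

## 1. Introduction

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$. Let $k^s$ be a separable closure of $k$. Unless stated otherwise, the characteristics are arbitrary and $k$ need not be perfect.

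A *variety* is a separated $k$-scheme of finite type. A *rigid $d$-fold*, with $d\ge1$, is a smooth, separated, quasi-compact rigid $K$-space of pure dimension $d$. We write $\mathbb B^d$ for the closed unit polydisc. Formal schemes $\mathcal U$ are flat, separated and topologically of finite type over $R$, with fibres $\mathcal U_K$ and $\mathcal U_k$.

A point of a rigid $d$-fold $X$ is *unramified* if its residue field is an unramified extension of $K$ (this includes separability of the residue extension). A *weak Néron model* of $X$ is a smooth formal scheme $\mathcal U$ with an open immersion $\mathcal U_K\to X$ whose image contains all unramified points. Morphisms of weak Néron models commute with the maps to $X$.

### 1.1. Previous results

Serre [S] showed that a nonempty compact $d$-dimensional analytic manifold over a local field with residue field $\mathbb F_q$ is a disjoint union of $r$ balls. His theorem has two halves: $r$ modulo $q-1$ is an invariant, and this invariant determines the manifold.

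For perfect $k$, Loeser and Sebag [LS] gave a motivic form of the first half. Let $\mathcal U$ be a weak Néron model of $X$, and let $\omega$ be a gauge form, that is, a nowhere vanishing $d$-form. Their theorem states that

$$\lambda(X)=[\mathcal U_k]\in \frac{K_0(\mathrm{Var}_k)}{(\mathbb L-1)},\qquad \int_X|\omega|=\mathbb L^{-d}\sum_C[C]\,\mathbb L^{-\operatorname{ord}_C\omega}\in K_0(\mathrm{Var}_k)[\mathbb L^{-1}] \tag{1}$$

do not depend on $\mathcal U$. Here $C$ runs over the components of $\mathcal U_k$. The best subsequent results known to me are the following.

* **Mixed characteristic.** Nicaise and Sebag [NS] found that the proof requires replacing $K_0(\mathrm{Var}_k)$ by the quotient in which universally homeomorphic varieties are identified. Later work uses this quotient [CNS], [HN, §7.1]. Assuming weak resolution of singularities, it is a proper quotient [ASS].

* **Lifting.** Let $X$ be projective, with a regular model whose special fibre $\sum a_iD_i$ has simple normal crossings (an *snc model*). Write $D_H^\circ$ for the open strata of the special fibre. Assuming resolution and weak factorization, which hold if $\operatorname{char}k=0$, Yasuda [Y] proved that
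$$\sum_{a_i=1}[D_i^\circ]+(1-\mathbb L)\sum_{\{i,j\}:\ \gcd(a_i,a_j)=1}\frac{[D_{ij}^\circ]}{a_ia_j} \tag{2}$$
is independent of the model in $K_0(\mathrm{Var}_k)_{\mathbb Q}/(\mathbb L-1)^2$. He left open whether adding terms $c\,[D_H^\circ](1-\mathbb L)^{|H|-1}$ with $|H|\ge3$ gives an invariant modulo higher powers.

* **Characteristic zero.** Nicaise [N] extended $\lambda$ to all algebraic $K$-varieties when $\operatorname{char}K=0$. When $\operatorname{char}k=0$, the related motivic volume exists without inverting $\mathbb L$ [HK], [NSh], and even in the Grothendieck ring graded by dimension [NO].

I know of no previous analogue for rigid varieties of the second half of Serre's theorem.

### 1.2. New results

A *piece* of a variety $Z$ is a smooth, connected, nonempty, locally closed subscheme. A *stratification* of $Z$ is a finite family of disjoint pieces that together contain $Z(k^s)$.

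Let $\mathcal U$ be smooth and let $Z$ be a piece of $\mathcal U_k$. The *dilatation* $\mathcal U[Z]$ is obtained by removing $\overline Z\setminus Z$, blowing up $Z$, and keeping the open part where $\pi$ generates the ideal of $Z$. A *subdivision* of $\mathcal U$ is a formal scheme $\coprod_i\mathcal U[Z_i]$, where $(Z_i)$ stratifies $\mathcal U_k$. A *refinement* is the result of finitely many successive subdivisions. A refinement of a weak Néron model is again a weak Néron model.

**Theorem A (strong factorization).** *Any two weak Néron models of a rigid $d$-fold have a common refinement.*

Let $P_d$ be the commutative **monoid** generated by the isomorphism classes $\langle Z\rangle$ of varieties of dimension at most $d$, with these relations:

* **(i)** $\langle Z\rangle=\sum\langle Z_i\rangle$ for every finite family of disjoint locally closed subschemes $Z_i\subset Z$ that together contain $Z(k^s)$;
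* **(ii)** $\langle Z\times\mathbb A^1\rangle=\langle Z\rangle$ if $\dim Z<d$.

Let $G_d$ be its group completion. Let $K_d$ be the abelian group with generators $[Z]$, $\dim Z\le d$, and only the relations (i). For perfect $k$, this is the group $K_0(\mathrm{Var}_k^{\le d})$ of [NO]. Define the $\mathbb Z[t^{\pm1}]$-module
$$M_d=K_d[t^{\pm1}]\big/\big([Z]-t\,[Z\times\mathbb A^1]\ :\ \dim Z<d\big).$$

**Theorem B (refined invariants).** *Let $\mathcal U$ be a weak Néron model of a rigid $d$-fold $X$.*

1. *The element $s(X)=\langle\mathcal U_k\rangle\in P_d$ does not depend on $\mathcal U$. For a gauge form $\omega$, neither does $I(X,\omega)=\sum_C[C]\,t^{\operatorname{ord}_C\omega}\in M_d$.*
2. *If $k$ is perfect, the invariants (1) are well defined in the unmodified rings, also in mixed characteristic.*
3. *Let $\mathcal X,\mathcal X'$ be smooth proper $R$-models of a geometrically connected $K$-variety of dimension $d$ with trivial canonical bundle. Then $[\mathcal X_k]=[\mathcal X'_k]$ in $M_d$, and hence in $K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$ if $k$ is perfect.*

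Call $X$ and $Y$ *Néron equivalent*, written $X\sim Y$, if they have isomorphic quasi-compact open subspaces containing all their unramified points. Equivalently, they have isomorphic weak Néron models. The equivalence classes of rigid $d$-folds form a monoid $N_d$ under disjoint union.

An integral variety is *ruled* if it is birational to $W\times\mathbb A^1$ for some variety $W$. For a variety $Z$ of dimension at most $d$, let $\beta(Z)$ be the formal sum of the birational classes of the non-ruled $d$-dimensional strata in a stratification of $Z$. This defines an additive map on $P_d$ (§5.2). Let $\Sigma(X)$ be the support of $\beta(s(X))$.

For a finite set $\Sigma$ of such birational classes, let $G_d^\Sigma$ be the group completion of $\{x\in P_d:\operatorname{supp}\beta(x)\subset\Sigma\}$. Since the relations preserve $\beta$, this is the group presented by (i) and (ii) using only varieties with $\operatorname{supp}\beta(Z)\subset\Sigma$.

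**Theorem C (classification).**

1. *The map $s:N_d\to P_d$ is an isomorphism. In particular, $X\sim Y$ if and only if $s(X)=s(Y)$.*
2. *Fix $\Sigma$. Then $s$ induces a bijection from the Néron equivalence classes of rigid $d$-folds with $X(K)\neq\emptyset$ and $\Sigma(X)=\Sigma$ onto the set of $a\in G_d^\Sigma$ such that all coordinates of $\beta(a)\in\mathbb Z^\Sigma$ are positive. For $\Sigma=\emptyset$, these classes form the whole group $G_d^\emptyset$.*
3. *Let $k$ be perfect, and let $X,Y$ be rigid $d$-folds with $K$-points. Then $\lambda(X)=\lambda(Y)$ in $K_0(\mathrm{Var}_k)/(\mathbb L-1)$ if and only if $X\times\mathbb B^n\sim Y\times\mathbb B^n$ for some $n$.*

By part 1, every invariant that can be computed from an arbitrary weak Néron model factors through $s$. Part 2 is the motivic form of the second half of Serre's theorem. Part 3 says exactly what the original invariant of Loeser and Sebag measures.

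The hypothesis $X(K)\ne\emptyset$ plays the role of Serre's nonemptiness hypothesis. It cannot be dropped: both $\emptyset$ and $\{|x|=1\}\times\mathbb B^{d-1}$ have class $0$ in $G_d^\emptyset$.

**Theorem D.** *Let $K=\mathbb C((\pi))$.*

1. *There are smooth projective threefolds $X,X'$ with $K$-points and with $\Sigma(X)=\Sigma(X')=\emptyset$ that have the same Loeser–Sebag invariant and the same Yasuda invariant, but different classes in $G_3$.*
2. *The surface $\mathbb P^1_K\times\mathbb P^1_K$ has two projective snc models without triple intersections on which (2) takes different values modulo $(\mathbb L-1)^3$. Hence no choice of the additional terms proposed by Yasuda gives an invariant modulo $(\mathbb L-1)^n$ for any $n\ge3$.*

Yasuda's invariant uses more than a weak Néron model, and we do not claim to recover it from $s$.

**Sources of ideas.** Lowering a numerical defect by dilatations is Néron's method [BLR, Ch. 3]. Waterhouse and Weisfeiler [WW] factored maps between models of an affine group into dilatations. In their setting the centres are subgroups. Here they may be singular, and the new point is the termination argument in Proposition 3.2. Theorem C(1) is in the spirit of the description of Grothendieck semirings of definable sets in residue characteristic zero in [HK]. The first case of Lemma 5.2 is the absorption trick familiar from Cuntz's work on properly infinite projections [C]. The proofs of Theorems A–C use neither Greenberg schemes nor resolution of singularities.

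## 2. Preliminaries

We use the following standard results.

**(F1)** [BL1, §4] Every separated quasi-compact rigid space has a formal model. A morphism of generic fibres extends to formal models after an admissible blow-up of the source. Finitely many quasi-compact opens of the generic fibre become generic fibres of formal opens after an admissible blow-up.

**(F2)** [BL2, §5] Let $h:\mathcal V\to\mathcal U$ be a morphism such that $h_K$ is an open immersion. Then there are admissible blow-ups $\mathcal V'\to\mathcal V$ and $\mathcal U'\to\mathcal U$, and an open immersion $\mathcal V'\to\mathcal U'$ over $h$.

**(F3)** [BS, §3] A formal model of a rigid $d$-fold has an admissible blow-up whose smooth locus is a weak Néron model.

**(F4)** [SGA1, Exp. III] A smooth affine variety lifts to a smooth formal scheme, uniquely up to isomorphism.

### 2.1. Stratifications

For a variety $Z$, let $Z^*$ be the reduced closure of the image of $Z(k^s)$. Locally, its coordinate ring embeds in a product of finite separable extensions of $k$. So $Z^*$ is geometrically reduced, hence generically smooth. If $Z$ is smooth, then $Z^*=Z$.

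**Lemma 2.1.**

(a) *Suppose every piece of $Z$ has a nonempty open subset with a given property. Then $Z$ has a stratification whose strata all have that property.*

(b) *For every morphism of varieties $f:V\to U$, there are stratifications of $V$ and $U$ such that each stratum of $V$ maps dominantly to a stratum of $U$.*

*Proof.* (a) If $Z^*=\emptyset$, take the empty family. Otherwise choose a piece that is open in $Z^*$ and has the property. Apply noetherian induction to its complement in $Z^*$.

(b) If $U^*=\emptyset$, then $V^*=\emptyset$ and we take empty families. Otherwise choose a piece $T'$ open in $U^*$, and stratify $f^{-1}(T')$. Remove from $T'$ the closures of the images of the strata that do not dominate it. This leaves a nonempty open set $T$. The dominant strata, intersected with $f^{-1}(T)$, stratify $f^{-1}(T)$. Conclude by noetherian induction, applied to $U^*\setminus T$ and its preimage. ∎

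### 2.2. Orders and dilatations

Let $\mathcal U$ be smooth of relative dimension $d$, and let $\omega$ be a gauge form on $\mathcal U_K$. Take a connected affine open $\operatorname{Spf}A$ on which $\Omega^d_{\mathcal U/R}$ has a generator $\omega_0$. Then $\omega/\omega_0$ is a unit of $A[1/\pi]$. Since $\pi$ is prime in $A$, this unit is a power of $\pi$ times a unit of $A$. So for each component $C$ of $\mathcal U_k$ there is an integer $n=\operatorname{ord}_C\omega$ such that $\pi^{-n}\omega$ generates $\Omega^d_{\mathcal U/R}$ at every point of $C$.

Let $Z$ be a piece of $\mathcal U_k$ of codimension $c$. Every point of $Z$ has an affine neighbourhood in $\mathcal U$ with étale coordinates $x_1,\dots,x_d$ in which $Z$ is cut out by $\pi,x_1,\dots,x_c$. Call such a neighbourhood a *chart for $Z$*. Over a chart, $\mathcal U[Z]$ is the base change of the endomorphism
$$(u_1,\dots,u_c,x_{c+1},\dots,x_d)\longmapsto(\pi u_1,\dots,\pi u_c,x_{c+1},\dots,x_d)$$
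of formal affine space. This gives the following facts (compare [BLR, §3.2]).

**(D1)** $\mathcal U[Z]$ is smooth, and $\mathcal U[Z]_k\to Z$ is an $\mathbb A^c$-bundle, trivial over each chart.

**(D2)** A morphism $\mathcal V\to\mathcal U$ whose special fibre factors through $Z$ lifts uniquely to $\mathcal U[Z]$.

**(D3)** $\mathcal U[Z]_K$ is a quasi-compact open of $\mathcal U_K$, given over a chart by $|x_i|\le|\pi|$ for $i\le c$. Its points reduce into $Z$, and it contains every unramified point that reduces into $Z$.

**(D4)** A local generator of $\Omega^d_{\mathcal U/R}$ pulls back to $\pi^c$ times a local generator.

Unramified points reduce to $k^s$-points. So (D3) shows that a subdivision of a weak Néron model is a weak Néron model.

## 3. Proof of Theorem A

Let $h:\mathcal V\to\mathcal U$ be a morphism of weak Néron models of $X$. Then $h_K$ is an open immersion. By §2.2, along each component $C$ of $\mathcal V_k$ the image of $h^*\Omega^d_{\mathcal U/R}$ is $\pi^{e_C}\Omega^d_{\mathcal V/R}$ for an integer $e_C\ge0$, the *Jacobian order*. Put $e(h)=\max_Ce_C$, with $e(h)=0$ if $\mathcal V$ is empty.

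Suppose $S\subset C$ and $T\subset\mathcal U_k$ are pieces with $h(S)\subset T$. By (D2), $h$ lifts to $\mathcal V[S]\to\mathcal U[T]$. By (D4) and the chain rule, the Jacobian order of this lift is

$$e_C-(\dim S-\dim T). \tag{3}$$

**Lemma 3.1.**

(a) *If $C$ dominates a component of $\mathcal U_k$, then $e_C=0$.*

(b) *If $e(h)=0$, then $h$ identifies $\mathcal V$ with a subdivision of $\mathcal U$.*

*Proof.* (a) On a smooth formal scheme, a coherent ideal containing a power of $\pi$ is generated by a power of $\pi$ near each generic point. So the two blow-ups in (F2) are isomorphisms over dense opens $\mathcal V^\circ\subset\mathcal V$ and $\mathcal U^\circ\subset\mathcal U$. Thus $h$ is an open immersion on $\mathcal V^\circ\cap h^{-1}(\mathcal U^\circ)$. By hypothesis this set meets $C$, so $e_C=0$.

(b) The morphism $h$ is étale. Let $k'/k$ be finite separable, and let $R'/R$ be the corresponding unramified extension. Suppose two points of $\mathcal V_k(k')$ have the same image. Lift that image to $\mathcal U(R')$ by smoothness. By étaleness, both points lift to $R'$-points of $\mathcal V$ above it. These coincide because $h_K$ is an open immersion.

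So $h_k$ is injective on $k^s$-points. The complement of the diagonal in $\mathcal V_k\times_{\mathcal U_k}\mathcal V_k$ is then a smooth variety without $k^s$-points, hence empty. Thus $h_k$ is an étale monomorphism, and $h$ is an open immersion.

Every $k^s$-point of $\mathcal U_k$ lifts to an unramified point of $X$, so it lies in $\mathcal V_k$. The components of $\mathcal V_k$ therefore stratify $\mathcal U_k$, and the associated subdivision is $\mathcal V$. ∎

By (3), a subdivision need not lower the Jacobian order on strata with $\dim S=\dim T$. The next proposition shows that a second subdivision does.

**Proposition 3.2.** *If $e=e(h)>0$, then after two subdivisions of each of $\mathcal V$ and $\mathcal U$, the map $h$ lifts to a morphism $h''$ with $e(h'')<e$.*

*Proof. First subdivision.* Apply Lemma 2.1(b) to $h_k$. We obtain subdivisions $\mathcal V'$ and $\mathcal U'$ and a lift $h':\mathcal V'\to\mathcal U'$. By (3), $e(h')\le e$. Call a component of $\mathcal V'_k$ *bad* if its Jacobian order equals $e$, and *good* otherwise.

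*Claim.* Each bad component $D$ has a stratification with strata of the form $Q\times\mathbb A^1$, on each of which $h'_k$ factors through the projection to $Q$.

Write $D=\mathcal V[S]_k$, where the stratum $S$ dominates the stratum $T$ of $\mathcal U_k$. By (3), $S$ and $T$ have the same codimension $c$. Near any point of $S$, choose a chart for $S$ that maps into a chart for $T$. Let $S$ and $T$ be cut out in these charts by $(\pi,y_1,\dots,y_c)$ and $(\pi,x_1,\dots,x_c)$. Since $h(S)\subset T$, there are functions $b_i,m_{ij}$ with
$$h^*x_i=\pi b_i+\sum_{j=1}^c m_{ij}y_j\qquad(1\le i\le c).$$
Divide by $\pi$ and reduce modulo $\pi$. In the fibre coordinates $y_j/\pi$ and $x_i/\pi$, the map $D\to\mathcal U[T]_k$ is
$$(v,u)\longmapsto\big(h(v),\ b(v)+M(v)u\big),\qquad v\in S,\quad u\in\mathbb A^c,\quad M=(m_{ij}).$$

If $M$ were invertible at the generic point of $S$, this map would be dominant. That is excluded by Lemma 3.1(a), because $e>0$. Hence $c\ge1$, and $\det M$ vanishes identically on the part of $S$ in the chart.

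Now let $S'$ be any piece of $S$. At its generic point $M$ has a nonzero kernel vector. Extend this vector to a basis and spread out over a nonempty open $S''\subset S'$. Then $D|_{S''}\cong(S''\times\mathbb A^{c-1})\times\mathbb A^1$, and $h'_k$ does not depend on the last coordinate. Lemma 2.1(a), applied to $S$, proves the claim.

*Second subdivision.* Let $W$ be the disjoint union of the good components and of all the varieties $Q$ given by the claim. Apply Lemma 2.1(b) to the morphism $W\to\mathcal U'_k$ induced by $h'_k$. This stratifies $W$ and $\mathcal U'_k$. Stratify $\mathcal V'_k$ by taking

* the strata of $W$ that lie in good components, and
* the products $Q'\times\mathbb A^1$, where $Q'$ is a stratum of $W$ lying in some $Q$.

Each of these maps dominantly to a stratum of $\mathcal U'_k$. So $h'$ lifts to a morphism $h''$ between the associated subdivisions.

For strata of the first kind, the Jacobian order was less than $e$, and by (3) it does not increase. A stratum of the second kind has larger dimension than its target, because $Q'$ already dominates that target. By (3), its Jacobian order is at most $e-1$. ∎

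*Proof of Theorem A.* By Proposition 3.2, Lemma 3.1(b) and induction on $e(h)$, two weak Néron models have a common refinement whenever there is a morphism between them.

Now let $\mathcal U$ and $\mathcal V$ be arbitrary. Apply (F1) and (F3) to the quasi-compact open $\mathcal U_K\cap\mathcal V_K$. This gives a weak Néron model $\mathcal W$ of $X$ that maps to both. Let $\mathcal W_1$ be a common refinement of $\mathcal W$ and $\mathcal U$. It maps to $\mathcal W$, hence to $\mathcal V$. So $\mathcal W_1$ and $\mathcal V$ have a common refinement, and this also refines $\mathcal U$. ∎

## 4. Proof of Theorem B

(1) By Theorem A, it suffices to check invariance under one subdivision. Let $Z$ be a stratum of codimension $c$ in a component $C$. By (D1) and (i), $\mathcal U[Z]_k$ has the same class as $Z\times\mathbb A^c$, both in $P_d$ and in $K_d$. By (ii), $\langle Z\times\mathbb A^c\rangle=\langle Z\rangle$.

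If $\operatorname{ord}_C\omega=n$, then $\omega$ has order $n+c$ on $\mathcal U[Z]$, by (D4). In $M_d$ we have $[Z\times\mathbb A^c]\,t^{n+c}=[Z]\,t^n$. Summing over the strata proves both assertions.

(2) If $k$ is perfect, the families in (i) are partitions. So there are additive maps
$$P_d\to K_0(\mathrm{Var}_k)/(\mathbb L-1),\qquad M_d\to K_0(\mathrm{Var}_k)[\mathbb L^{-1}],\quad t\mapsto\mathbb L^{-1}.$$
They send $s(X)$ to $\lambda(X)$ and $I(X,\omega)$ to $\mathbb L^d\int_X|\omega|$.

(3) The completions of $\mathcal X$ and $\mathcal X'$ are weak Néron models of the same rigid $d$-fold, and their special fibres are connected. Let $a$ and $a'$ be the orders of a gauge form $\omega$ along these fibres. A subdivision preserves $\min_C\operatorname{ord}_C\omega$, by (D4) and because each component contains a stratum of codimension $0$. So $a=a'$ by Theorem A. Part (1) gives $[\mathcal X_k]\,t^a=[\mathcal X'_k]\,t^a$, and $t$ is invertible. ∎

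**Remark.** As in [LS], the image of $s$ in $G_d$ and the integral $I$ satisfy inclusion–exclusion for finite covers by quasi-compact opens. Indeed, by (F1) and (F3), such a cover induces a cover of some weak Néron model by formal opens. Both invariants are multiplicative, since a product of weak Néron models is a weak Néron model.

## 5. Proof of Theorem C

### 5.1. The monoid of rigid varieties

Suppose $X'\subset X$ is a quasi-compact open containing all unramified points. Then a weak Néron model of $X'$ is also one of $X$. So Theorem B gives a homomorphism $s:N_d\to P_d$. We construct its inverse.

Let $Z$ be a smooth connected affine variety of dimension $m\le d$. Define $\ell(Z)\in N_d$ as the class of the generic fibre of a smooth lift of $Z\times\mathbb A^{d-m}$. This is well defined by (F4).

Let $\mathcal Z$ be a smooth formal scheme of relative dimension $m\le d$. Call a piece $S$ of $\mathcal Z_k$ *small in $\mathcal Z$* if it is affine and lies in one chart for $S$. Every sufficiently small nonempty affine open of a piece is small. If $S$ is small, then $\mathcal Z[S]$ is a smooth lift of $S\times\mathbb A^{m-\dim S}$, by (D1). Hence, by (D3), every stratification $(S_i)$ of $\mathcal Z_k$ by small pieces gives

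$$[\mathcal Z_K\times\mathbb B^{d-m}]=\sum_i\ell(S_i)\quad\text{in }N_d. \tag{4}$$

Now let $Z$ be smooth, connected and affine, with a stratification by affine pieces $Z_i$. Choose lifts $\mathcal Z$ of $Z$ and $\mathcal Z_i$ of $Z_i$. By Lemma 2.1(a), each $Z_i$ has a stratification by pieces $Z_{ij}$ that are small in both $\mathcal Z$ and $\mathcal Z_i$. Applying (4) to $\mathcal Z$ and to each $\mathcal Z_i$ gives

$$\ell(Z)=\sum_{i,j}\ell(Z_{ij})=\sum_i\ell(Z_i). \tag{5}$$

For an arbitrary variety $Z$ of dimension at most $d$, choose a stratification by affine pieces $Z_i$ and put $\ell(Z)=\sum\ell(Z_i)$. Given two choices, stratify the pairwise intersections of their strata by affine pieces. Equation (5) then shows that both choices give the same sum.

The map $\ell$ respects (i), since affine stratifications of the parts combine to one of the whole. It respects (ii), since $\ell(Z_i\times\mathbb A^1)=\ell(Z_i)$ by definition. So it is a homomorphism $P_d\to N_d$.

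For $Z$ smooth, connected and affine of dimension $m$, we have $s(\ell(Z))=\langle Z\times\mathbb A^{d-m}\rangle=\langle Z\rangle$. For a weak Néron model $\mathcal U$ of $X$, equation (4) gives $\ell(s(X))=[\mathcal U_K]=[X]$. This proves Theorem C(1). ∎

It follows that $P_d$ has the *refinement property*: if $x_1+x_2=y_1+y_2$, then there are elements $w_{ij}$ with $x_i=w_{i1}+w_{i2}$ and $y_j=w_{1j}+w_{2j}$. Indeed, such an equality in $N_d$ gives one rigid $d$-fold with two decompositions $X_1\sqcup X_2=Y_1\sqcup Y_2$ representing the four classes. Take $w_{ij}=[X_i\cap Y_j]$.

### 5.2. Cancellation

The $d$-dimensional strata of any stratification of $Z$ correspond bijectively and birationally to the $d$-dimensional irreducible components of $Z^*$. So $\beta(Z)$ does not depend on the stratification. Consequently $\beta$ respects (i). It also vanishes on both sides of (ii). Thus $\beta$ is a homomorphism from $P_d$ to a free commutative monoid.

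Write $x\le y$ if $y=x+r$ for some $r\in P_d$. If $Z'$ is locally closed in $Z$, then $\langle Z'\rangle\le\langle Z\rangle$. Put
$$o=\langle\operatorname{Spec}k\rangle=s(\mathbb B^d),\qquad g=\langle\mathbb A^1\setminus\{0,1\}\rangle.$$
Then $o=\langle\mathbb A^1\rangle=2o+g$. Hence $no\le o$ for all $n\geq 0$, and

$$x=x+o+g\qquad\text{whenever }x\ge o. \tag{6}$$

**Lemma 5.1.** *If $\beta(z)=0$, then $z\le o$.*

*Proof.* Since $no\le o$, the elements $z\le o$ are closed under addition.

A smooth connected variety of dimension $m<d$ is birational to a hypersurface in $\mathbb A^{m+1}$, by the primitive element theorem. By Lemma 2.1(a), every variety of dimension less than $d$ therefore has a stratification whose strata embed in $\mathbb A^d$. As $\langle\mathbb A^d\rangle=o$, its class is at most $o$.

A ruled variety of dimension $d$ has a dense open subset that embeds in $W\times\mathbb A^1$, with $\dim W=d-1$. The class of this subset is at most $\langle W\rangle\le o$, and its complement has dimension less than $d$. These two cases cover all strata of a variety with $\beta=0$. ∎

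**Lemma 5.2.** *Suppose that $x,y\ge o$, that $x+z=y+z$, and that $\operatorname{supp}\beta(z)\subset\operatorname{supp}\beta(x)$. Then $x=y$.*

*Proof.* Write $z$ as a sum of classes of smooth connected varieties and cancel them one at a time. This reduces the lemma to two cases.

*Case 1: $\beta(z)=0$.* By Lemma 5.1, $z\le o$, so $x+o=y+o$. Then (6) gives $x=x+o+g=y+o+g=y$.

*Case 2: $\beta(z)$ is a single class $\sigma$, which occurs in $\beta(x)$.* By the refinement property there are elements $a,b,c,f$ with
$$x=a+b,\qquad y=a+c,\qquad z=b+f=c+f.$$
We claim that $f\le a+w$ for some $w$ with $\beta(w)=0$.

If $\beta(f)=0$, take $w=f$. Otherwise $\beta(f)=\sigma$ and $\beta(b)=0$, so $\sigma$ occurs in $\beta(a)$. Varieties representing $f$ and $a$ then contain isomorphic pieces $Z^\circ$ of birational class $\sigma$. Thus $f=\langle Z^\circ\rangle+w$ with $\beta(w)=0$, and $\langle Z^\circ\rangle\le a$. This proves the claim.

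Write $a+w=f+r$. Then
$$x+w=b+f+r=z+r=c+f+r=y+w,$$
and Case 1 gives $x=y$. ∎

### 5.3. Proof of parts 2 and 3

If $X(K)\ne\emptyset$, then $\mathcal U_k$ has a $k$-point, so $s(X)\ge o$. Conversely, every $x\ge o$ is the class of some $X'\sqcup\mathbb B^d$, by part 1.

*Injectivity in part 2.* If $s(X)$ and $s(Y)$ agree in $G_d^\Sigma$, then $s(X)+z=s(Y)+z$ for some $z$ with $\operatorname{supp}\beta(z)\subset\Sigma$. Lemma 5.2 gives $s(X)=s(Y)$, and part 1 gives $X\sim Y$.

*Surjectivity in part 2.* Write the given element of $G_d^\Sigma$ as $a=x-y$ with $x,y$ in the defining monoid. Then $\beta(x)\ge\beta(y)$. By repeatedly removing isomorphic non-ruled pieces from both, we may assume $\beta(y)=0$. By Lemma 5.1, $y+r=o$ for some $r$, and $\beta(r)=0$. In $G_d^\Sigma$ we have $o+g=0$, so $-y=r+g$. Hence $a$ is the image of
$$x+r+2g+o\in P_d.$$
This element is $s(X)$ for some $X$ with a $K$-point. Since $\beta(s(X))=\beta(a)$, we have $\Sigma(X)=\Sigma$.

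*Part 3.* We have $\lambda(X\times\mathbb B^n)=\lambda(X)$, which gives one implication. Conversely, suppose $\lambda(X)=\lambda(Y)$, and let $\mathcal U,\mathcal V$ be weak Néron models of $X,Y$. The equality follows from finitely many relations, so it holds in $G_m$ for some $m\ge d$. Thus
$$\langle\mathcal U_k\rangle+\langle Z\rangle=\langle\mathcal V_k\rangle+\langle Z\rangle$$
in $P_m$, for some $Z$ with $\dim Z\le m$. The same equality holds in $P_{m+1}$, where $\beta(Z)=0$. By Lemma 5.2, $\langle\mathcal U_k\rangle=\langle\mathcal V_k\rangle$ in $P_{m+1}$. For $n=m+1-d$, these elements are $s(X\times\mathbb B^n)$ and $s(Y\times\mathbb B^n)$. Part 1 finishes the proof. ∎

**Example.** Let $k$ be algebraically closed and $d=1$. The group $G_1^\Sigma$ is generated by the point and the smooth projective curves in $\Sigma$. The Euler characteristic and $\beta$ identify it with $\mathbb Z\oplus\mathbb Z^\Sigma$. So rigid curves with a $K$-point are classified up to Néron equivalence by $\chi(\mathcal U_k)$ and the multiset of birational classes of the positive-genus components of $\mathcal U_k$. All values of these data occur.

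## 6. Proof of Theorem D

**Part 1.** Hassett and Lai [HL] constructed non-isomorphic complex projective K3 surfaces $A,A'$ with $\mathbb L\,([A]-[A'])=0$ in $K_0(\mathrm{Var}_{\mathbb C})$. Since $\mathbb L$ is invertible modulo $(\mathbb L-1)^2$, we have $[A]\equiv[A']$ modulo $(\mathbb L-1)^2$.

Put $X=(A\times\mathbb P^1)_K$ and $X'=(A'\times\mathbb P^1)_K$. Computing on the constant models shows that they have the same Loeser–Sebag and Yasuda invariants, and that $\Sigma(X)=\Sigma(X')=\emptyset$.

By the graded form of Bittner's theorem [NO, §2.4], $K_d$ is generated by smooth proper connected varieties of dimension at most $d$. The relations are $[\emptyset]=0$ and $[\mathrm{Bl}_YZ]-[E]=[Z]-[Y]$, where $Y\subset Z$ is smooth, closed and connected and $E$ is the exceptional divisor. On the generators of $K_3$, define
$$\psi(Z)=\begin{cases}1&\text{if $Z$ is birational to }A,\\ 2&\text{if $Z$ is birational to }A\times\mathbb P^1,\\ 0&\text{otherwise.}\end{cases}$$
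In a nontrivial blow-up relation, $\dim Y\le1$ and $E$ is ruled of dimension at most $2$. So $\psi(Y)=\psi(E)=0$, while $\psi(\mathrm{Bl}_YZ)=\psi(Z)$. Hence $\psi$ defines a homomorphism $K_3\to\mathbb Z$.

Suppose $Z$ is a surface such that $Z\times\mathbb P^1$ is birational to $A\times\mathbb P^1$. As $A$ is not uniruled, the resulting rational map $Z\times\mathbb P^1\dashrightarrow A$ factors through $Z$. The field $\mathbb C(A)$ is algebraically closed in $\mathbb C(Z\times\mathbb P^1)$, so $Z\dashrightarrow A$ is birational.

It follows that $\psi(Z\times\mathbb P^1)=2\psi(Z)$ for every smooth proper connected $Z$ of dimension at most $2$. These varieties generate $K_2$, and
$$[Z\times\mathbb P^1]-2[Z]=[Z\times\mathbb A^1]-[Z].$$
So $\psi$ respects (ii) and descends to $G_3$.

Birational K3 surfaces are isomorphic. Hence $\psi(s(X))=2$ and $\psi(s(X'))=0$.

**Part 2.** On the smooth model $\mathbb P^1_R\times_R\mathbb P^1_R$, expression (2) equals $(\mathbb L+1)^2$.

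For the second model, let $R'=\mathbb C[[u]]$ with $u^2=\pi$. Consider the involution
$$(u,x,y)\mapsto(-u,-x,-y)$$
of $\mathbb P^1_{R'}\times_{R'}\mathbb P^1_{R'}$. Its four fixed points are given by $u=0$ and $x,y\in\{0,\infty\}$. Blow them up, and let $\mathcal X$ be the quotient by the lifted involution. It is flat and projective over $R$. Its generic fibre is $\mathbb P^1_K\times\mathbb P^1_K$, with invariant coordinates $x/u$ and $y/u$.

The involution acts freely away from the four exceptional planes. Over the fixed point $u=x=y=0$, the quotient has three charts:

| Coordinates | Expression for $\pi$ |
|---|---|
| $u^2,\ x/u,\ y/u$ | $u^2$ |
| $x^2,\ u/x,\ y/x$ | $x^2\cdot(u/x)^2$ |
| $y^2,\ u/y,\ x/y$ | $y^2\cdot(u/y)^2$ |

The other fixed points are symmetric. So $\mathcal X$ is an snc model, with special fibre
$$2D_0+D_1+D_2+D_3+D_4.$$
The components $D_1,\dots,D_4$ are disjoint copies of $\mathbb P^2$, and each meets $D_0$ in a line. There are no triple intersections. On this model, (2) equals
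$$4\mathbb L^2+4\cdot\tfrac12(1-\mathbb L)(\mathbb L+1)=2\mathbb L^2+2=(\mathbb L+1)^2+(\mathbb L-1)^2.$$

The virtual Poincaré polynomial is a ring homomorphism $K_0(\mathrm{Var}_{\mathbb C})_{\mathbb Q}\to\mathbb Q[q]$ that sends $\mathbb L$ to $q^2$. It shows that $(\mathbb L-1)^2\ne0$ modulo $(\mathbb L-1)^3$. Any additional term indexed by $|H|\ge3$ vanishes on both models, so it cannot remove this difference. ∎

## References

[ASS] T. Annala, M. Satriano, E. Sundbo, *Grothendieck ring of varieties and at-the-characteristic numerical invariants*, arXiv:2610.02690.

[BL1] S. Bosch, W. Lütkebohmert, *Formal and rigid geometry I. Rigid spaces*, Math. Ann. 295 (1993).

[BL2] S. Bosch, W. Lütkebohmert, *Formal and rigid geometry II. Flattening techniques*, Math. Ann. 296 (1993).

[BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.

[BS] S. Bosch, K. Schlöter, *Néron models in the setting of formal and rigid geometry*, Math. Ann. 301 (1995).

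[C] J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981).

[CNS] A. Chambert-Loir, J. Nicaise, J. Sebag, *Motivic Integration*, Progr. Math. 325, Birkhäuser, 2018.

[HK] E. Hrushovski, D. Kazhdan, *Integration in valued fields*, in *Algebraic Geometry and Number Theory*, Progr. Math. 253, Birkhäuser, 2006.

[HL] B. Hassett, K.-W. Lai, *Cremona transformations and derived equivalences of K3 surfaces*, arXiv:1612.07751.

[HN] L. H. Halle, J. Nicaise, *Motivic zeta functions of degenerating Calabi–Yau varieties*, arXiv:1701.09155.

[LS] F. Loeser, J. Sebag, *Motivic integration on smooth rigid varieties and invariants of degenerations*, Duke Math. J. 119 (2003); arXiv:math/0107134.

[N] J. Nicaise, *A trace formula for varieties over a discretely valued field*, arXiv:0805.1323.

[NO] J. Nicaise, J. C. Ottem, *A refinement of the motivic volume, and specialization of birational types*, arXiv:2004.08161.

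[NS] J. Nicaise, J. Sebag, *A note on motivic integration in mixed characteristic*, arXiv:0912.4887.

[NSh] J. Nicaise, E. Shinder, *The motivic nearby fiber and degeneration of stable rationality*, arXiv:1708.02790.

[S] J.-P. Serre, *Classification des variétés analytiques p-adiques compactes*, Topology 3 (1965).

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.

[WW] W. Waterhouse, B. Weisfeiler, *One-dimensional affine group schemes*, J. Algebra 66 (1980).

[Y] T. Yasuda, *Motivic Serre invariants modulo the square of $\mathbb L-1$*, arXiv:1612.06945.
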